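\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Metric Dimension by Max Leaf Number\\ in Nearly Singly-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the metric dimension of an $n$-vertex graph with max leaf number $\ell$ in time $O(n)+2^{O(\ell\log\ell)}$, improving Eppstein's bound of $O(n)+2^{O(\ell^6\log\ell)}\log n$. Under the Satisfiability Hypothesis the new exponent is optimal up to a factor $\ell^{o(1)}$. We also answer Eppstein's question about the cyclomatic number: for that parameter the problem is $\mathsf{W}[1]$-hard.
\end{abstract}

\section{Introduction}

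Many hard graph problems become easy on graphs that resemble trees. Problems about distances are often exceptions, because a small separator can still transmit large numbers. A prominent example is the metric dimension, introduced by Slater~\cite{Sla} and by Harary and Melter~\cite{HM}. Our input graphs are simple and connected, with $n\ge2$ vertices.

\begin{definition}
A vertex $s$ \emph{distinguishes} $x$ and $y$ if $d(s,x)\ne d(s,y)$. A set of vertices, called \emph{landmarks}, is a \emph{locating set} if every two distinct vertices are distinguished by some landmark. The \emph{metric dimension} is the least size of a locating set.
\end{definition}

Computing the metric dimension takes linear time on trees and is $\mathsf{NP}$-hard in general~\cite{KRR}. It is $\mathsf{W}[2]$-hard parameterized by the solution size~\cite{HN}, and $\mathsf{W}[1]$-hard parameterized by pathwidth~\cite{BP}, even together with the feedback vertex number~\cite{GKMST}. It is $\mathsf{NP}$-hard at constant treewidth~\cite{LP} and, by a recent preprint, already at treewidth two~\cite{Ben}. Two more restrictive parameters are therefore of interest.

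\begin{definition}
The \emph{max leaf number} $\ell$ of a graph is the largest number of leaves in any of its spanning trees. Its \emph{cyclomatic number}, or feedback edge number, is the number of edges outside a spanning tree.
\end{definition}

Eppstein~\cite{Epp} computed the metric dimension in time $O(n)+2^{O(b^3\log b)}\log n$. Here $b$ is the number of \emph{branches}, the maximal paths or cycles whose interior vertices have degree two. He showed that $\ell\le 2b$ and $b=O(\ell^2)$, and so obtained the bound $O(n)+2^{O(\ell^6\log\ell)}\log n$. We know of no later improvement. He asked whether the dependence on $\ell$ can be reduced, perhaps to a single exponential, and whether the problem is fixed-parameter tractable in the cyclomatic number. It is solvable in polynomial time for each fixed cyclomatic number~\cite{ELW,CFH}. Kellerhals and Koana~\cite{KK} proved that the related geodetic set problem is fixed-parameter tractable in this parameter, and suggested that their approach might extend to metric dimension.

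We give an algorithm with running time $O(n)+2^{O(\ell\log\ell)}$, and hence also $O(n)+2^{O(b\log b)}$ (Theorem~\ref{thm:main}). Like Eppstein's, it describes undistinguished pairs by plane geometry and places landmarks by integer programming. One saving comes from counting only the branches that have interior vertices. The other comes from enumerating the cells of one hyperplane arrangement, where his algorithm guesses an ordering separately for each pair of branches. Moreover, $\ell$ may be measured after deleting every tree attached to the 2-core that is not a pendant path. Pendant paths are a real obstacle: we use them to prove that the problem is $\mathsf{W}[1]$-hard in the cyclomatic number (Theorem~\ref{thm:cyclo}).

For lower bounds on the exponent we do not assume the Exponential Time Hypothesis, whose refutation was recently announced~\cite{OAI,MIT}. We use the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH,MIT}: for no $\varepsilon>0$ can 3-SAT formulas with $m$ variables and clauses be decided in time $2^{O(m^{1-\varepsilon})}$. Under this hypothesis, the power of $\ell$ in our exponent cannot be lowered. We do not settle whether the factor $\log\ell$ can be removed. We do prove that removing it would put all of nondeterministic time $O(N)$ in deterministic time $2^{O(N/\log N)}$ (Theorem~\ref{thm:lower}). The best simulation known to us, by Strassle and Subercaseaux~\cite{SS}, saves only a factor $\sqrt{\log N}$ in the exponent.

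\section{Max leaf number versus pieces}

We first replace the number of branches by a quantity that is linear in $\ell$.

\begin{definition}
A \emph{piece} of a graph is a vertex whose degree is not two, or a component of the subgraph induced by the vertices of degree two. As an exception, a graph that is a cycle has two pieces: one arbitrary vertex, and the rest. We write $\mu$ for the number of pieces.
\end{definition}

Each piece is an induced path, possibly with one vertex, and only its ends have neighbors outside it. The graph has $O(n+\mu^2)$ edges. The next lemma is a variant of the known fact that a graph is a subdivision of a graph with $O(\ell)$ vertices, which goes back to Kleitman and West~\cite{KW}.

\begin{lemma}\label{lem:pieces}
$\ell/2\le\mu\le12\ell$.
\end{lemma}

\begin{proof}
This is clear for cycles. Otherwise, a spanning tree omits at most one of the edges incident with a piece of degree-two vertices. So it has at most two leaves in any piece, and $\ell\le2\mu$.

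Let $T$ be a spanning tree with $\ell$ leaves, and let $X$ be the set of vertices whose degree in $T$ is not two. Then $|X|<2\ell$, and $T$ consists of fewer than $2\ell$ paths joining vertices of $X$. The set $Y$ of vertices within distance two of $X$ in $T$ therefore has size at most $10\ell$.

Suppose that $uv$ is an edge outside $T$ with $u\notin Y$. Let $u,x,y$ be the first three vertices of the path in $T$ from $u$ to $v$. All three have degree two in $T$. If $y=v$, replacing $ux$ by $uv$ creates a leaf and destroys none. If $y\neq v$, replacing $xy$ by $uv$ creates two leaves and destroys at most one. Both cases contradict the choice of $T$. Thus the vertices outside $Y$ have degree two in the graph. They form fewer than $2\ell$ paths, each contained in a piece, so $\mu\le|Y|+2\ell$.
\end{proof}

\begin{example}
For $n\ge4$, the complete graph $K_n$ has $\binom n2$ branches but only $n$ pieces. Subdividing all its edges makes both $\mu$ and $\ell$ quadratic in $n$.
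\end{example}

\begin{lemma}\label{lem:ends}
The ends of the pieces form a locating set, of size at most $2\mu$.
\end{lemma}

\begin{proof}
Suppose that no end distinguishes two distinct vertices $x$ and $y$. Then neither is an end, and an end $e$ nearest to $x$ is also nearest to $y$. Shortest paths from $x$ and $y$ to $e$ contain no other end, so both stay in the piece of $e$. They have equal lengths, which gives $x=y$.
\end{proof}

\section{Metric dimension}

\subsection{Pendant trees}

Let $G$ contain a cycle. Its \emph{2-core} is obtained by repeatedly deleting vertices of degree one. Each component of the deleted part is a tree, attached to the 2-core by one edge.

\begin{definition}
A \emph{leg} at a vertex $u$ is a component of $G-u$ that is a path, joined to $u$ by a single edge at one of its ends. A tree attached to the 2-core is a \emph{bush} if it is not a leg. Let $G^*$ be obtained from $G$ by deleting all bushes, and let $F$ be the set of vertices of $G^*$ to which bushes were attached.
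\end{definition}

Distances in $G^*$ agree with those in $G$. We treat bushes by the classical rule for trees~\cite{Sla,HM,KRR}. For every vertex of a bush that has $j\ge2$ legs, choose the leaves of $j-1$ of them. Let $L$ be the set of chosen leaves.

\begin{lemma}\label{lem:prune}
The metric dimension of $G$ equals $|L|$ plus the least size of a set $S$ for which $S\cup F$ is a locating set of $G^*$.
\end{lemma}

\begin{proof}
The neighbors of $u$ on two legs at $u$ are distinguished only by vertices of those legs. So a locating set of $G$ has at least $|L|$ vertices in bushes. A vertex of a bush distinguishes the same pairs of $G^*$ as the vertex to which the bush is attached. This proves the lower bound.

Conversely, suppose that $S\cup F$ locates $G^*$. We show that $S\cup L$ locates $G$. Root each bush at its vertex adjacent to the 2-core. Every rooted subtree that is not a leg meets $L$, as one sees from a deepest vertex with at least two children. In particular every bush meets $L$, so $S\cup L$ distinguishes all pairs in $G^*$.

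Let $x$ lie in a bush $T$ attached at $v$, and let $y\ne x$. Since $G^*$ is not a path, $|S\cup F|\ge2$, so there is a landmark $s'\in S\cup L$ outside $T$.
\begin{itemize}
\item Suppose that $y\notin T$, and take $s\in L\cap T$. We have $d(s,x)<d(s,v)+d(v,x)$ and $d(s,y)=d(s,v)+d(v,y)$. If $s$ does not distinguish the pair, then $d(v,y)<d(v,x)$, and so $d(s',y)<d(s',x)$.
\item Suppose that $y\in T$. Then $s'$ distinguishes the pair unless $x$ and $y$ have equal depth. In that case they lie in different child subtrees of their lowest common ancestor. At most one child subtree misses $L$, and a landmark in either of these two distinguishes the pair.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:free}
In linear time we can find $F'\subseteq F$, with at most four vertices in each piece of $G^*$, that distinguishes the same pairs of $G^*$ as $F$.
\end{lemma}

\begin{proof}
In a piece with more than four members of $F$, let $P$ be the subpath between the first and last members. Cut $P$ at its midpoint, and keep the first and last members of $F$ in each half.

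Let $Q$ be the subpath between the members $g,g'$ kept in one half. Any other path from $g$ to $g'$ contains all the remaining edges of $P$ and at least one more edge. So $Q$ is the unique shortest path from $g$ to $g'$, and $\{g,g'\}$ distinguishes each vertex of $Q$ from every other vertex. For a vertex outside $Q$, the distances to $g$ and $g'$ determine the distances to all of $Q$. The other members of $F$ in $Q$ are therefore redundant.
\end{proof}

\subsection{Indistinct pairs}

Now let $\mu$ count the pieces of $G^*$, and number the vertices of each piece consecutively from~$1$. Fix a sequence of $k\le6\mu$ pieces $C_1,\dots,C_k$, with repetitions allowed. An integer vector $z$ with $1\le z_i\le|C_i|$ describes $k$ landmarks, the $i$th being at position $z_i$ of $C_i$. The following notion is adapted from Eppstein's indistinct sets.

\begin{definition}
Let $A$ and $B$ be pieces, possibly equal. An integer point $(x,y)$ is \emph{indistinct} for $z$ if position $x$ of $A$ and position $y$ of $B$ are two different vertices that no landmark distinguishes. An \emph{atom} is an inequality of one of the forms
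\[
\pm x\le\alpha z_i+c,\qquad \pm y\le\alpha z_i+c,\qquad
\pm x\pm y\le2\alpha z_i+c,\qquad 0\le\alpha z_i+c,
\]
where $\alpha\in\{-1,0,1\}$ and $c$ is an integer of absolute value $O(n)$.
\end{definition}

Over the integers, the negation of an atom is an atom.

\begin{lemma}\label{lem:atoms}
For given $A$ and $B$, the statement that $(x,y)$ is indistinct for $z$ is a Boolean formula of size $O(\mu)$ in atoms.
\end{lemma}

\begin{proof}
A walk from landmark $i$ to position $x$ of $A$ can follow $C_i$ to either end, take a shortest path to either end of $A$, and then follow $A$. These four walks have lengths of the form $\pm z_i\pm x+c$. The distance is the minimum of these lengths and, if $A=C_i$, of $|z_i-x|$. The same holds for $B$ and $y$.

Equality of the two distances is therefore decided by $O(1)$ comparisons among such expressions. Comparing an expression in $x$ with one in $y$ gives an atom of the third form. When both expressions are in $x$, or both are in $y$, all coefficients of their difference are even. Dividing by two and rounding the constant then gives an atom. The conditions $1\le x\le|A|$, $1\le y\le|B|$, and $x\ne y$ when $A=B$, take $O(1)$ more atoms.
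\end{proof}

\begin{lemma}\label{lem:cand}
For given $A$ and $B$, there are $O(\mu^2)$ affine maps $z\mapsto(x,y)$ with integer coefficients such that, whenever some point is indistinct for $z$, one of the maps sends $z$ to an indistinct point.
\end{lemma}

\begin{proof}
Each atom of Lemma~\ref{lem:atoms} that involves $x$ or $y$ has a boundary line in the $(x,y)$-plane, and so does its negation. Consider two nonparallel lines of this kind. The coefficient of $z_i$ in a diagonal line is even. Hence each coordinate of their intersection is an integer linear form in $z$ plus a constant in $\frac12\mathbb Z$, and either both constants are integers or neither is. List all these intersections, with the constants rounded up or down in every possible way.

Fix $z$ and an indistinct point $(x_0,y_0)$. From each atom and its negation, select the one that holds at this point. The selected inequalities define a nonempty bounded polygon $Q$, possibly degenerate, all of whose integer points are indistinct. Let $v$ be a vertex of $Q$. If $v$ is an integer point, we are done. Otherwise round each coordinate of $v$ toward the corresponding coordinate of $(x_0,y_0)$. The result is on our list, and we check that it lies in $Q$.

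Bounds on a single coordinate remain valid. In an inequality $\epsilon x+\eta y\le t$ with $\epsilon,\eta=\pm1$, each summand changes by $\pm\frac12$. The sum increases only if both summands increase, and then it is at most $\epsilon x_0+\eta y_0\le t$.
\end{proof}

\subsection{The algorithm}

We use the following result of Kannan~\cite{Kan}; see also~\cite{FT}. Whether a system of linear inequalities in $k$ variables has an integer solution can be decided in time $k^{O(k)}$ times a polynomial in its bit length.

\begin{theorem}\label{thm:main}
The metric dimension of an $n$-vertex graph $G$ with max leaf number $\ell$ can be computed in time $O(n)+2^{O(\ell\log\ell)}$. If $G$ is not a tree, this remains true with $\ell$ replaced by the max leaf number $\ell^*$ of $G^*$.
\end{theorem}

\begin{proof}
Trees take linear time~\cite{KRR}. Otherwise $\ell^*\le\ell$, since adding the bushes to a spanning tree of $G^*$ does not decrease its number of leaves. By Lemma~\ref{lem:pieces}, $\mu\le12\ell^*$. In time $O(n+\mu^2)$ we find $G^*$, its pieces, $L$ and $F'$. We compute the distances between ends of pieces in a weighted graph with at most $2\mu$ vertices.

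By Lemmas~\ref{lem:prune} and~\ref{lem:free}, we need the least number $j$ of vertices that extend $F'$ to a locating set of $G^*$. By Lemma~\ref{lem:ends}, $j\le2\mu$. Try every such $j$ and all $\mu^j$ choices of pieces for these vertices. Together with $F'$, whose positions we fix by equations, there are $k\le6\mu$ landmarks.

For each pair of pieces, substitute each map of Lemma~\ref{lem:cand} into the formula of Lemma~\ref{lem:atoms}. The landmarks form a locating set exactly when all the resulting formulas are false. This condition depends only on the truth values of $M=O(\mu^5)$ inequalities $\lambda(z)\le c$ with integer coefficients, and we can construct it in time $(\mu\log n)^{O(1)}$.

No integer vector lies on a hyperplane $\lambda(z)=c+\frac12$. Integer vectors with different patterns of truth values therefore lie in different open cells of an arrangement of at most $M$ hyperplanes in $\mathbb R^k$. There are at most $\sum_{i\le k}\binom Mi\le(M+1)^k=2^{O(\mu\log\mu)}$ such cells.

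We list the patterns by adding one inequality at a time. Extend each current pattern in both ways, and use integer programming to discard extensions that no admissible $z$ realizes. The same bound on the number of patterns holds at every stage. At the end, test whether some pattern makes all the formulas false.

The total time is $O(n)+2^{O(\mu\log\mu)}(\log n)^{O(1)}$. Applying $XY\le X^2+Y^2$ to the last product gives the stated bound.
\end{proof}

\begin{corollary}\label{cor:legs}
The metric dimension can be computed in time $O(n)+2^{O(r\log r)}$, where $r$ is either the number of branches, or the cyclomatic number plus the number of legs attached to the 2-core.
\end{corollary}

\begin{proof}
For branches use $\ell\le2b$. For the second parameter, a leaf of a spanning tree of $G^*$ either ends one of these legs or is incident with an omitted edge. So $\ell^*\le2r$.
\end{proof}

\begin{corollary}
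Deciding whether the metric dimension is at most a given number has a polynomial kernel parameterized by the max leaf number.
\end{corollary}

\begin{proof}
If $G$ is a tree or $\log n\ge\mu\log\mu$, solve the instance in polynomial time. Otherwise record the lengths of the pieces of $G^*$, the edges between their ends, the set $F'$, and the remaining budget. This takes $O(\mu^2+\mu\log n)=O(\mu^2\log\mu)$ bits. By Lemmas~\ref{lem:ends}, \ref{lem:atoms} and~\ref{lem:cand}, the problem in this encoding is in $\mathsf{NP}$. It therefore reduces in polynomial time to the ordinary, $\mathsf{NP}$-hard problem.
\end{proof}

\section{Lower bounds}

\subsection{Signal systems}

Both of our reductions pass through an intermediate problem. All intervals in this section are intervals of integers.

\begin{definition}
A \emph{signal system} consists of variables with a common range $[1,R]$, disjoint connected rooted graphs called \emph{boards}, and \emph{terms} $(p,\epsilon,c,v)$. In a term, $p$ is a variable, $\epsilon=\pm1$, $c$ is an integer, and $v$ is a vertex of a board. If $p$ has terms on a board $H$, its \emph{signal} there is
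\[
\sigma_p(x)=\min\bigl(\epsilon p+c+d_H(v,x)\bigr),
\]
where the minimum is over those terms. The \emph{height} of a vertex is its distance from the root. An assignment \emph{satisfies} a board if every two of its vertices differ in height or in some signal. The system is \emph{solvable} if some assignment satisfies every board.
\end{definition}

\begin{lemma}\label{lem:signal}
Given a signal system with $t$ variables, boards and terms in total, and with numbers written in unary, we can construct in polynomial time a graph $G$ and a number $k=O(t)$ such that $G$ has metric dimension at most $k$ if and only if the system is solvable. The cyclomatic number and the number of branches of $G$ exceed the corresponding totals for the boards by $O(t)$.
\end{lemma}

\begin{proof}
\emph{Construction.}
Let $W$ be the sum of $2R+2$, the largest $|c|$, and the number of board vertices. Put $M=10W$. For each variable $p$ take a cycle of length $2R+2$, with antipodal vertices $u_p^+$ and $u_p^-$, rooted at $u_p^+$. Every other vertex of this cycle represents a value of $p$, namely its distance from $u_p^+$. Call the boards and these cycles \emph{sites}.

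Join a new vertex $o$ to the root of each site by a path of length $2M$, called a \emph{spoke}. For each term $(p,\epsilon,c,v)$ add a path to $v$, called a \emph{connector}. If $\epsilon=1$, it starts at $u_p^+$ and has length $3M+c$. If $\epsilon=-1$, it starts at $u_p^-$ and has length $3M+c-R-1$. Call this graph $G_0$, and write $h(x)=d(o,x)$.

For each $y$ that is the first or last interior vertex of a connector, add a path of length $h(y)+1$ from $o$ to $y$, called a \emph{probe}. Let $U$ be the set of neighbors of $o$, one on each spoke and each probe. Give each $f\in U$ a twin $f'$, adjacent to $f$ and to both neighbors of $f$. Finally attach two leaves $o_1,o_2$ to $o$. These additions change no existing distance. The result is $G$, and $k$ is $|U|+1$ plus the number of variables. We have added $O(t)$ paths to the boards, which gives the claimed bounds on the parameters.

\emph{Distances.}
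Distances within a site are the same as in $G$, and on a site $h$ equals $2M$ plus the height. In particular, no shortest path from $o$ traverses a whole connector.

Let $s$ represent a value of $p$, and let $x$ lie on a board $H$. A path in $G_0$ from $s$ to $x$ that uses one connector and no spoke has length at most $3M+3W$. One that uses two spokes and no connector has length between $4M$ and $4M+2W$. Every other path uses at least three spokes or connectors and has length at least $6M$. Therefore
\begin{equation}\label{eq:dist}
d(s,x)=\begin{cases}
3M+\sigma_p(x)&\text{if $p$ has a term on $H$,}\\
2M+p+h(x)&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Fixed landmarks.}
We claim that $S_0=U\cup\{o_1\}$ fails to distinguish two vertices exactly when they lie in the same site and have the same height. The distance from $o_1$ determines $h$. Each $f'$ is the only neighbor of $o$ adjacent to $f$, so every vertex with $h\le1$ is distinguished from all others. For the remaining vertices put $\delta_f(x)=d(f,x)-h(x)\in\{-1,0,1\}$.

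Suppose that $f$ lies on the probe to $y$. Then $\delta_f=-1$ exactly on the interior of this probe, where $h$ is injective. So interior vertices of probes are distinguished from all others. For $x$ in $G_0$,
\[
d(f,x)=\min\bigl(1+h(x),\;h(y)+d(y,x)\bigr).
\]
Thus $\delta_f(x)=0$ if $y$ lies on a shortest path from $o$ to $x$, and $\delta_f(x)=1$ otherwise. The vertices of the first kind form a subpath in the interior of the connector of $y$, and $h$ is injective on it. These subpaths cover the interiors of all connectors. So those vertices too are distinguished from all others.

Suppose that $f$ lies on a spoke. Then $\delta_f=-1$ on that spoke and its site. On all other spokes and sites $\delta_f=1$, because a path in $G_0$ that reaches them from $f$ and avoids $o$ has length more than $4M$. Hence $S_0$ determines the spoke or site containing a vertex, and its position if it is on a spoke. Every $\delta_f$ is constant on each site, and the claim follows.

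\emph{Equivalence.}
A locating set must contain a vertex moved by any given nontrivial automorphism. So it meets $\{o_1,o_2\}$, each pair $\{f,f'\}$, and each variable cycle outside $\{u_p^+,u_p^-\}$. These are $k$ disjoint sets. Up to automorphism, a locating set of size at most $k$ therefore consists of $S_0$ and one vertex representing a value of each variable. Each such vertex distinguishes the pairs of equal height on its own cycle. By the claim and~\eqref{eq:dist}, a set of this form is locating exactly when its values satisfy every board.
\end{proof}

\subsection{Cyclomatic number}

Legs let a board store an arbitrary set of numbers without using any cycles.

\begin{lemma}\label{lem:diff}
For two variables $p,q$ and any $Z\subseteq[1-R,R-1]$, there is a board with four terms that is satisfied exactly when $p-q\notin Z$. It is a tree with $O(R^2)$ vertices.
\end{lemma}

\begin{proof}
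Take a path on $[-\Lambda,\Lambda]$, where $\Lambda=3R$, rooted at $0$. Attach a leg of length $R$ at each $y\in Z+R\subseteq[1,2R-1]$. For $y\ge0$, write $(y,j)$ for the vertex at depth $j$ on the leg at $y$, with $(y,0)=y$. Put $P=p+R$, and use the signals
\begin{align*}
\sigma_q(v)&=\min\bigl(q-\Lambda+d(-\Lambda,v),\;-q-\Lambda+d(\Lambda,v)\bigr),\\
\sigma_p(v)&=\min\bigl(P-\Lambda+d(-\Lambda,v),\;1-P+d(1,v)\bigr).
\end{align*}
The vertex $(y,j)$ has height $y+j$ and $\sigma_q(y,j)=j-y-q$, so any two such vertices are distinguished. The only other pairs of equal height consist of $-x$ and $(y,j)$, with $x=y+j$ and $y\ge1$.

Since $\sigma_q(-x)=-|x-q|$ and $y\neq0$, the signal $\sigma_q$ agrees on such a pair exactly when $j=q$. Also $\sigma_p(y,j)=x-P$ and $\sigma_p(-x)=\min(P-x,\,x+2-P)$, and these agree exactly when $x=P$. So the board fails exactly when the vertex $(P-q,q)$ exists, that is, when $p-q\in Z$.
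\end{proof}

\begin{theorem}\label{thm:cyclo}
Deciding whether the metric dimension is at most $k$ is $\mathsf{W}[1]$-hard parameterized by the cyclomatic number, even together with $k$.
\end{theorem}

\begin{proof}
We reduce from the $\mathsf{W}[1]$-hard problem of finding an $r$-clique~\cite{DF} in a graph with vertex set $[1,N]$. We use the standard encoding by a Sidon set, with $a_v=2Nv^2+v$. For $u\ne v$, the number $a_u-a_v$ is nonzero and determines $(u,v)$: its residue modulo $2N$ gives $u-v$, and then its value gives $u^2-v^2$.

Take variables $p_0,\dots,p_r$ with $R=a_N+1$. By Lemma~\ref{lem:diff} we can require
\begin{align*}
p_i-p_0&\in\{a_v:1\le v\le N\}&&(1\le i\le r),\\
p_i-p_j&\in\{a_u-a_v:uv\text{ is an edge}\}&&(1\le i<j\le r).
\end{align*}
The first conditions select $r$ vertices, and the second say that they are distinct and pairwise adjacent. Every clique is represented, with $p_0=1$. There are $O(r^2)$ boards and terms, and all boards are trees. Lemma~\ref{lem:signal} gives an equivalent instance in which both $k$ and the cyclomatic number are $O(r^2)$.
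\end{proof}

\subsection{Branches}

We next show that $O(m)$ branches suffice to check $m$ lookups in a table with up to $m$ rows.

\begin{definition}
An \emph{interval system} has variables with range $[1,R]$ and several lists of intervals, called \emph{groups}. Each endpoint is a constant, or a variable plus a constant, and $[e,e']$ is empty if $e>e'$. The system is \emph{solvable} if some assignment makes the intervals within each group pairwise disjoint.
\end{definition}

We call $[e,e]$ the \emph{point} $e$. A group with a point and two constant intervals can restrict a variable to any subinterval of its range.

\begin{lemma}\label{lem:interval}
An interval system with $t$ intervals and unary numbers can be converted in polynomial time to an equivalent instance of metric dimension with $O(t)$ branches.
\end{lemma}

\begin{proof}
First replace each occurrence of a variable $p$ by a fresh copy $p'$. Enforce $p'=p$ by the two groups $([p'+1,p],[1,R])$ and $([p+1,p'],[1,R])$. Now no variable occurs twice in a group. Discard groups with fewer than two intervals. Translate the others so that all possible endpoint values lie in $[1,\Lambda-1]$, for some polynomially bounded $\Lambda\ge3$.

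The board of a group has a root $r$ and a second vertex $r'$, joined by one path of length $\Lambda$ for each interval. Let $(i,x)$ be the vertex of height $x\in[1,\Lambda-1]$ on path $i$. For the $i$th interval $[e,e']$ use the two signals
\begin{align*}
&\min\bigl(d((i,1),v)-e,\;d(r',v)-\Lambda+e-1\bigr),\\
&\min\bigl(d((i,\Lambda-1),v)-\Lambda+e',\;d(r,v)-e'-1\bigr).
\end{align*}
If an endpoint is constant, add one fresh variable to both terms of its signal. This does not affect which pairs the signal distinguishes.

The first signal equals $\min(x-1-e,\,e-x-1)$ at $(i,x)$, and $\min(x+1-e,\,e-x-1)$ at $(j,x)$ for every $j\ne i$. These values differ exactly when $x<e$. Symmetrically, the second signal separates $(i,x)$ from the other vertices of height $x$ exactly when $x>e'$, and agrees on those others. Thus $(i,x)$ and $(j,x)$ agree in all signals exactly when $x$ belongs to both intervals. The vertices $r$ and $r'$ have unique heights. Now apply Lemma~\ref{lem:signal}.
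\end{proof}

\begin{definition}
Fix an arity $a$. A \emph{table problem} of size $m$ has $m$ variables over a domain $[1,D]$ with $D\le m$, some of them preassigned. It also has one relation $T\subseteq[1,D]^a$ and $m$ constraints. Each constraint requires a specified $a$-tuple of variables to take a value in $T$.
\end{definition}

The next proof checks lookups by comparing sorted lists, an idea familiar from simulations of random access machines~\cite{GS}.

\begin{lemma}\label{lem:table}
A table problem of size $m$ is solvable if and only if at least one of a list of at most $\binom{m+|T|}{m}$ interval systems is solvable. Each system has $O(m)$ intervals and numbers bounded by $O(m^3)$, and can be generated in polynomial time.
\end{lemma}

\begin{proof}
We build one system for each multiset $\{\rho_1,\dots,\rho_m\}$ of rows of $T$. Put $K=4m^2$ and $R=(D+1)K$.

Represent the $j$th variable by $p_j$, intending $p_j=vK$ to mean the value $v$. Form a group from the points $p_j+j$ and the $D+1$ constant intervals that make up
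\[
[1,R+m]\setminus\bigcup_{v=1}^{D}[vK+1,vK+m].
\]
This forces $|p_j-v_jK|<m$ for a unique $v_j\in[1,D]$, and it permits all the intended assignments. For a variable preassigned the value $v$, require $p_j=vK$.

Introduce tags $q_1,\dots,q_m$, restricted to $[2m,2m^2]$. Let $j(i,e)$ be the index of the $e$th variable in constraint $i$. For each $e\in[1,a]$, we require the two lists
\begin{equation}\label{eq:lists}
\bigl(p_{j(i,e)}+2mi\bigr)_{i=1}^m
\qquad\text{and}\qquad
\bigl(\rho_{h,e}K+q_h\bigr)_{h=1}^m
\end{equation}
to consist of the same $m$ distinct numbers. To do so, take new variables $s_1,\dots,s_m$ and constants $s_0=0$ and $s_{m+1}=2R$. For each list, form a group from its points and the gaps $[s_g+1,s_{g+1}-1]$, $0\le g\le m$. Whatever the order of the $s_g$, the gaps cover $[1,2R-1]\setminus\{s_1,\dots,s_m\}$. So each list must enumerate $\{s_1,\dots,s_m\}$ without repetition.

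Given a solution of the table problem, choose the multiset of rows used by its constraints. Set $p_j=v_jK$, match the rows to the constraints, and set $q_h=2mi$ when $\rho_h$ is matched to constraint $i$. For each $e$, let the $s_g$ be the numbers in~\eqref{eq:lists} in increasing order. This solves the interval system.

Conversely, suppose that one of the systems has a solution. An equality $p_{j(i,e)}+2mi=\rho_{h,e}K+q_h$ implies $v_{j(i,e)}=\rho_{h,e}$ and $|q_h-2mi|<m$. For each $h$, the last inequality holds for at most one $i$. The matching between the two lists is therefore the same for all $e$. Hence the values $v_j$ give every constraint a row of $T$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $r$ denote either the number of branches or the max leaf number.
\begin{enumerate}
\item If the metric dimension can be computed in time $2^{O(r^{1-\varepsilon})}n^{O(1)}$ for some $0<\varepsilon<1$, then the Satisfiability Hypothesis is false.
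\item If it can be computed in time $2^{O(r\log^\gamma r)}n^{O(1)}$ for some $0\le\gamma<1$, then every language accepted by a nondeterministic multitape Turing machine in time $O(N)$ can be decided deterministically in time $2^{O(N/\log^{1-\gamma}N)}$.
\end{enumerate}
\end{theorem}

The first part would follow from any linear-size reduction from 3-SAT, and we claim no novelty for it. The large tables are needed for the second part.

\begin{proof}
By Lemmas~\ref{lem:interval} and~\ref{lem:table} and the inequality $\ell\le2b$, a table problem of size $m$ reduces to at most $\binom{m+|T|}{m}$ instances with $r=O(m)$ and $n=m^{O(1)}$. We can always equalize the numbers of variables and constraints by padding.

A 3-SAT formula is a table problem with $a=6$ and $D=2$: each constraint reads three variables and three preassigned signs. Here $|T|$ is constant, so there are polynomially many instances. This proves the first part.

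For the second part we divide a computation into blocks, as Hopcroft, Paul and Valiant do~\cite{HPV}. Let the machine have $\tau$ tapes and idle after halting. Put $B=\lceil\beta\log N\rceil$ for a small constant $\beta>0$. Divide time into $\Theta(N/B)$ phases of $B$ steps, and each tape into blocks of $B$ cells. During a phase, a head visits only its starting block and the two adjacent blocks. Enumerate the net number of blocks, $-1$, $0$ or $1$, moved by each head in each phase. Also enumerate the final accepting state and the final offsets of the heads in their blocks. There are $2^{O(N/B)}$ choices.

For each choice, create a variable for the state and head offsets at each boundary between phases, with the first and last preassigned. Create a preassigned variable for the initial contents of each block used. For each phase, create a preassigned variable for the net moves, and $3\tau$ variables for the new contents of the three blocks on each tape.

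The constraint for a phase reads its two boundary variables, its net moves, and the latest previous contents and the new contents of these blocks. It says that some run of $B$ steps is consistent with these values. This is the same relation $T$, of arity $6\tau+3$, for every phase. The domain and $T$ have size $2^{O(B)}$, which is at most $\sqrt N$ for small $\beta$ and large $N$, and $T$ can be computed in polynomial time.

The machine accepts exactly when one of these table problems is solvable. Each has size $m=\Theta(N/\log N)$ and yields at most $4^m$ instances of metric dimension. The total time is $2^{O(m\log^\gamma m)}$, as claimed.
\end{proof}

\section{Conclusions}

Under the Satisfiability Hypothesis, Theorems~\ref{thm:main} and~\ref{thm:lower} show that the optimal power of the max leaf number in the exponent is one. The logarithmic factor remains open, as does Eppstein's target of $2^{O(\ell)}$. Time $2^{O(\ell\log^\gamma\ell)}n^{O(1)}$ with $\gamma<1/2$ would improve the known simulation of nondeterministic machines. Can the new satisfiability algorithms be used to reach $\gamma=1/2$?

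For the cyclomatic number, Theorem~\ref{thm:cyclo} rules out fixed-parameter tractability unless $\mathsf{FPT}=\mathsf{W}[1]$. Corollary~\ref{cor:legs} shows that the hardness comes from the legs attached to the 2-core, since adding their number to the parameter restores tractability.

\begin{thebibliography}{99}\raggedright

\bibitem{Ben} T. Benoit. Metric dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.

\bibitem{BP} \'E. Bonnet and N. Purohit. Metric dimension parameterized by treewidth. In \emph{Proc. IPEC}, 5:1--5:15, 2019.

\bibitem{CFH} D. Chakraborty, F. Foucaud, and A. Hakanen. Distance-based (and path-based) covering problems for graphs of given cyclomatic number. arXiv:2509.00383, 2025.

\bibitem{DF} R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.} 141:109--131, 1995.

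\bibitem{Epp} D. Eppstein. Metric dimension parameterized by max leaf number. \emph{J. Graph Algorithms Appl.} 19(1):313--323, 2015. arXiv:1506.01749.

\bibitem{ELW} L. Epstein, A. Levin, and G. J. Woeginger. The (weighted) metric dimension of graphs: hard and easy cases. \emph{Algorithmica} 72:1130--1171, 2015.

\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7:49--65, 1987.

\bibitem{GKMST} E. Galby, L. Khazaliya, F. Mc Inerney, R. Sharma, and P. Tale. Metric dimension parameterized by feedback vertex set and other structural parameters. \emph{SIAM J. Discrete Math.} 37(4):2241--2264, 2023.

\bibitem{GS} Y. Gurevich and S. Shelah. Nearly linear time. In \emph{Logic at Botik '89}, LNCS 363, 108--118, 1989.

\bibitem{HM} F. Harary and R. A. Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2:191--195, 1976.

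\bibitem{HN} S. Hartung and A. Nichterlein. On the parameterized and approximation hardness of metric dimension. In \emph{Proc. CCC}, 266--276, 2013.

\bibitem{HPV} J. Hopcroft, W. Paul, and L. Valiant. On time versus space. \emph{J. ACM} 24:332--337, 1977.

\bibitem{Kan} R. Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12:415--440, 1987.

\bibitem{KK} L. Kellerhals and T. Koana. Parameterized complexity of geodetic set. arXiv:2001.03098, 2020.

\bibitem{KRR} S. Khuller, B. Raghavachari, and A. Rosenfeld. Landmarks in graphs. \emph{Discrete Appl. Math.} 70:217--229, 1996.

\bibitem{KW} D. J. Kleitman and D. B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 4:99--106, 1991.

\bibitem{LP} S. Li and M. Pilipczuk. Hardness of metric dimension in graphs of constant treewidth. arXiv:2102.09791, 2021.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

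\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, October 25, 2026. \url{https://github.com/openai/math}.

\bibitem{Sla} P. J. Slater. Leaves of trees. \emph{Congr. Numer.} 14:549--559, 1975.

\bibitem{SH} R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory} 23:209--225, 1990.

\bibitem{SS} C. Strassle and B. Subercaseaux. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.

\end{thebibliography}
\end{document}
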